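\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Thermoelastic plates and the bending moment]
{The bending moment as unknown: a short proof of global existence for a quasilinear thermoelastic plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 74F05; Secondary: 35K59, 35B40.}
\keywords{Quasilinear thermoelastic plates, Kirchhoff transformation, maximal regularity, exponential decay.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lasiecka and Wilke on existence, uniqueness and exponential decay of strong solutions to a quasilinear thermoelastic plate system. When the bending moment replaces the curvature as an unknown, the gradient terms disappear and the nonlinearity becomes a single product. One contraction for a scalar function in a weighted $L_p$-space then yields both the global result for small data and the local result for large data. The constitutive function need only be of class $C^2$.
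\end{abstract}

\maketitle

\section{Introduction}

This paper concerns strong solutions of a hinged thermoelastic plate whose bending moment depends nonlinearly on its curvature. Lasiecka, Maad and Sasane \cite{LMS} constructed finite energy solutions and small regular solutions of this model. Lasiecka and Wilke \cite{LW} then proved well-posedness and exponential stability in time-weighted $L_p$-spaces. Rectangular domains are treated in \cite{FN}, plates with rotational inertia in \cite{LPWan}, and the Cauchy problem in \cite{RU}. Our purpose is to give a simpler proof of the main theorem of \cite{LW}.

Fix $n\in\mathbb N$, a bounded $C^2$-domain $\Omega\subset\mR^n$ and a constant $a>0$. The problem is
\begin{equation}\label{plate}
\left\{
\begin{aligned}
W_{tt}+\Delta^2W-\Delta\Theta+a\Delta\bigl(\phi(\Delta W)\bigr)&=0&&\text{in }\Omega\times(0,T),\\
\Theta_t-\Delta\Theta+\Delta W_t&=0&&\text{in }\Omega\times(0,T),\\
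W=\Delta W=\Theta&=0&&\text{on }\partial\Omega\times(0,T),\\
(W,W_t,\Theta)|_{t=0}&=(W_0,W_1,\Theta_0)&&\text{in }\Omega.
\end{aligned}
\right.
\end{equation}
The physical model has $\phi(s)=s^3$. We require only the following.

\medskip
\noindent\textbf{Assumption 1}: $\phi\in C^2(\mR)$ and $\phi(0)=\phi'(0)=0$.
\medskip

The troublesome term in \eqref{plate} is $\phi''(\Delta W)|\nabla\Delta W|^2$, which appears when $\Delta(\phi(\Delta W))$ is expanded. We avoid the expansion by solving for the elastic bending moment $S=\Delta W+a\phi(\Delta W)$. With $U=W_t$, the equations become
\[
S_t=b(S)\Delta U,\qquad U_t=-\Delta S+\Delta\Theta,\qquad \Theta_t=-\Delta U+\Delta\Theta
\]
for a positive $C^1$-function $b$. The only product estimate needed to solve this system is $|uv|_{L_p}\le|u|_{L_\infty}|v|_{L_p}$.

\section{Main Results}

\subsection{Notation}
Throughout, $J=(0,T)$ with $0<T\le\infty$, and
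\begin{equation}\label{range}
p>1+\frac n2,\qquad \frac{n+2}{2p}<\mu\le1 .
\end{equation}
We use the same symbol for a space of scalar functions and for the corresponding space of vector functions.
\begin{itemize}
\item $X_0=L_p(\Omega)$ and $X_1=\{u\in W^2_p(\Omega):u|_{\partial\Omega}=0\}$. The norm of $L_q(\Omega)$ is $|\cdot|_q$, and $\Delta_D:X_1\to X_0$ is the Dirichlet Laplacian.
\item $X_{p,\mu}=(X_0,X_1)_{\mu-1/p,p}=\{u\in W_p^{2\mu-2/p}(\Omega):u|_{\partial\Omega}=0\}$, where $W^s_p$ stands for $B^s_{pp}$, and $X_p=X_{p,1}$. By \eqref{range} we have $2\mu-2/p>n/p$, so
\begin{equation}\label{sob}
X_{p,\mu}\hookrightarrow C(\overline\Omega).
\end{equation}
\item For $\omega\in\mR$, the spaces $\mE^\omega_{0,\mu}(J)$ and $\mE^\omega_{1,\mu}(J)$ are defined by the norms
\[
\|u\|_0=|e^{\omega t}t^{1-\mu}u|_{L_p(J;X_0)},\qquad
\|u\|_1=\|u_t\|_0+|e^{\omega t}t^{1-\mu}u|_{L_p(J;X_1)}.
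\]
We omit the superscript when $\omega=0$. Thus
\[
\mE_{1,\mu}(J)=W^1_{p,\mu}(J;X_0)\cap L_{p,\mu}(J;X_1),
\]
and $\|u\|_1$ is equivalent to the norm of $e^{\omega t}u$ in this space. For finite $T$ the spaces do not depend on $\omega$.
\item $\|\cdot\|_\infty$ is the supremum norm on $\Omega\times J$.
\end{itemize}
A \emph{solution} of \eqref{plate} on $J$ is a pair $(W,\Theta)$, with $W(t)\in X_1$ and
\[
x:=(\Delta W,W_t,\Theta)\in\mE_{1,\mu}(J),
\]
which takes the initial values and satisfies the equations almost everywhere. We also refer to $x$ as the solution.

\subsection{Statement of the theorem}

\begin{theorem}\label{main}
Let \eqref{range} and Assumption 1 hold. There are $\rho,\omega,C>0$ such that the following is true whenever $W_0\in X_1$ and $x_0:=(\Delta W_0,W_1,\Theta_0)\in X_{p,\mu}$.
\begin{enumerate}
\item If $|x_0|_{X_{p,\mu}}\le\rho$, then for every $T\in(0,\infty]$ problem \eqref{plate} has exactly one solution on $J$, and
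\[
x\in W^1_{p,\mu}(J;X_0)\cap L_{p,\mu}(J;X_1)\cap BUC(\overline J;X_{p,\mu}).
\]
\item If $1+a\phi'(\Delta W_0)>0$ on $\overline\Omega$, the conclusion of \textup{(1)} holds for all sufficiently small $T$, whatever the size of $x_0$. This covers all data if $\phi'\ge0$.
\item The solution in \textup{(1)} satisfies
\[
|x(t)|_{X_{p,\mu}}\le Ce^{-\omega t}|x_0|_{X_{p,\mu}},\qquad t\ge0.
\]
\item For every $\sigma>0$ it also satisfies
\[
|x(t)|_{X_p}\le C\sigma^{\mu-1}e^{-\omega t}|x_0|_{X_{p,\mu}},\qquad t\ge\sigma.
\]
\end{enumerate}
\end{theorem}

The function $s^3$ is increasing and satisfies Assumption 1, which gives the following.

\begin{corollary}
For the cubic model all four assertions hold, and \textup{(2)} applies to every $x_0\in X_{p,\mu}$.
\end{corollary}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.1]{LW}. That theorem assumes in addition that $\phi''$ is locally Lipschitz with $\phi''(0)=0$. For (2) it also assumes $\phi'\ge0$, $p>\frac{n+4}2$ and $\mu>\frac{n+4}{4p}+\frac12$. We do not revisit the higher time regularity that is derived from it in \cite[Theorem 2.2]{LW}.
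\end{remark}

\subsection{Comments}
\begin{enumerate}
\item The proof in \cite{LW} keeps $\Delta W$ as an unknown. It estimates products of gradients separately for $p<n$, $p=n$ and $p>n$, solves a non-autonomous linear problem by a Neumann series, and then applies the contraction principle to the coefficients of that problem. For (2) it refers to another fixed point argument, in \cite{KPW}. Here Lemma \ref{fix} replaces all three iterations. We also do without the embedding $W_p^{2\mu-1-2/p}\hookrightarrow L_n$ used in \cite[Lemma 3.3]{LW}. It needs $2\mu-2/p\ge1$, which \eqref{range} does not ensure when $p>n$.

\item The closest later work is the abstract theory of LeCrone, Pr\"uss and Wilke \cite{LPW} and of Pr\"uss, Simonett and Wilke \cite{PSW}; see the survey \cite{Wi}, and \cite{MSW} for linearized stability in a related setting. This theory handles quadratic gradient terms throughout \eqref{range}, so for locally Lipschitz $\phi''$ the range of exponents in (2) is already within its reach. It requires Lipschitz estimates for the gradient term in spaces between $X_{p,\mu}$ and $X_1$. Our proof uses no such spaces or estimates, and quotes no nonlinear existence or stability theorem. Gradients occur only in Lemma \ref{comp}, where no differences are estimated. This is why $\phi\in C^2$ suffices.

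\item The substitution we use is the classical Kirchhoff transformation of nonlinear heat conduction. We are not aware of an earlier use of it for \eqref{plate}. The remaining ideas are known. The variables $(\Delta W,W_t,\Theta)$ come from \cite{LR}. Lemma \ref{comp} is a Moser-type estimate \cite{Mo} based on the Gagliardo--Nirenberg inequality \cite{Ni}. Freezing the coefficients and contracting by maximal $L_p$-regularity is the method of \cite{CL,KPW}. The exponential weight and the translation argument for (4) are taken from \cite{LW}.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

\subsection{Maximal regularity for linear equations}
We use the same linear theory as \cite{LW}. A closed operator $A$ in $X_0$ with domain $X_1$ has \emph{maximal regularity} if $u_t=Au+f$, $u(0)=0$, has a unique solution in $\mE_{1,1}(\mR_+)$ for every $f\in L_p(\mR_+;X_0)$. We write $s(A)$ for the supremum of the real parts of its spectrum.

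\begin{itemize}
\item[(R1)] (\cite[Theorem 8.2]{DHP}; see also \cite[Theorem 6.3.2]{PSbook}.) Let $M\in C(\overline\Omega;\mC^{N\times N})$ and $0<\theta<\pi/2$. Suppose that at every point the eigenvalues of $M$ lie in $\{z\ne0:|\arg z|<\theta\}$. Suppose also that at every boundary point the Lopatinskii--Shapiro condition holds: the problem
\begin{equation}\label{LS}
\lambda v+M(k^2v-v'')=0\ \text{ on }\mR_+,\qquad v(0)=h,\qquad v(\infty)=0
\end{equation}
is uniquely solvable for $h\in\mC^N$, $k\ge0$, $|\arg\lambda|\le\pi-\theta$, $(k,\lambda)\ne(0,0)$. Then $M\Delta_D-\kappa$ has maximal regularity for some $\kappa\ge0$.

\item[(R2)] (\cite{Do}.) If $A-\kappa$ has maximal regularity for some $\kappa$, then $A$ generates an analytic semigroup, and $A+\omega$ has maximal regularity for every $\omega<-s(A)$.

\item[(R3)] (\cite[Proposition 3.1 and Theorem 3.2]{PS}.) We have
\begin{equation}\label{trace}
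\mE_{1,\mu}(J)\hookrightarrow BUC(\overline J;X_{p,\mu}).
\end{equation}
If $A$ has maximal regularity, then $u\mapsto(u_t-Au,u(0))$ is an isomorphism from $\mE_{1,\mu}(\mR_+)$ onto $\mE_{0,\mu}(\mR_+)\times X_{p,\mu}$.
\end{itemize}
Recall that the spectrum of $\Delta_D$ lies in $(-\infty,-\nu]$ for some $\nu>0$, and that $\Delta_D$ has maximal regularity. By \eqref{sob} and \eqref{trace}, functions in $\mE_{1,\mu}(J)$ are continuous on $\overline\Omega\times\overline J$.

\subsection{A supporting estimate}
The first lemma allows us to change the unknown without changing the function spaces.

\begin{lemma}\label{comp}
Let $K\ni0$ be a compact interval, and let $g$ be of class $C^2$ near $K$ with $g(0)=0$. There is a constant $C$ such that
\[
\|g(u)\|_1\le C\|u\|_1,\qquad |g(u_0)|_{X_{p,\mu}}\le C|u_0|_{X_{p,\mu}}
\]
for all $u\in\mE^\omega_{1,\mu}(J)$ and $u_0\in X_{p,\mu}$ with values in $K$.
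\end{lemma}

\begin{proof}
Let $v\in X_1$ take values in $K$. Since $p>n/2$, we have $\nabla v\in L_{2p}(\Omega)$. So $v|\partial_iv|^{2p-2}\partial_iv$ belongs to $W^1_1(\Omega)$ and has zero trace. Integration by parts and H\"older's inequality give
\[
|\partial_iv|_{2p}^{2p}=-(2p-1)\int_\Omega v\,|\partial_iv|^{2p-2}\partial_i^2v
\le(2p-1)|v|_\infty|\partial_iv|_{2p}^{2p-2}|\partial_i^2v|_p .
\]
Hence $|\partial_iv|_{2p}^2\le C|v|_{X_1}$. Since
\[
\partial_i\partial_jg(v)=g'(v)\partial_i\partial_jv+g''(v)\partial_iv\,\partial_jv
\]
and $g(0)=0$, it follows that $g(v)\in X_1$ and $|g(v)|_{X_1}\le C|v|_{X_1}$. Taking $v=u(t)$ and using $\partial_tg(u)=g'(u)u_t$, we obtain the first estimate.

For the second, let $u(t)=e^{t\Delta_D}u_0$. This function takes values in $K$ by the maximum principle. By (R3) and the first estimate, with $J=\mR_+$ and $\omega=0$,
\[
|g(u_0)|_{X_{p,\mu}}\le C\|g(u)\|_1\le C\|u\|_1\le C|u_0|_{X_{p,\mu}}.\qedhere
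\]
\end{proof}

\subsection{Representation as a system without gradient terms}\label{change}
Put $\psi(s)=s+a\phi(s)$ and write $x=(Z,U,\Theta)$. Problem \eqref{plate} is equivalent to finding $x\in\mE_{1,\mu}(J)$ with
\begin{equation}\label{xsys}
Z_t=\Delta U,\quad U_t=-\Delta\psi(Z)+\Delta\Theta,\quad\Theta_t=-\Delta U+\Delta\Theta,\quad x(0)=x_0.
\end{equation}
Indeed, one recovers $W=\Delta_D^{-1}Z$, and the first equation then says that $W_t=U$.

Since $\psi'(0)=1$, there is a largest open interval $I\ni0$ on which $\psi'>0$. The map $\psi:I\to\psi(I)$ is a $C^2$-diffeomorphism fixing $0$. Thus $b:=\psi'\circ\psi^{-1}$ is a positive $C^1$-function on $\psi(I)$, with $b(0)=1$. Set
\[
S=\psi(Z),\qquad y=(S,U,\Theta).
\]
Suppose that $Z$ takes values in a compact subset of $I$. By Lemma \ref{comp}, applied to $\psi$ and $\psi^{-1}$, we have $x\in\mE^\omega_{1,\mu}(J)$ if and only if $y\in\mE^\omega_{1,\mu}(J)$, and the transformed initial value $y_0$ belongs to $X_{p,\mu}$. Since $S_t=b(S)Z_t$, system \eqref{xsys} is equivalent to
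\begin{equation}\label{ysys}
y_t=M(b(S))\Delta y,\quad y(0)=y_0,\qquad\text{where }
M(c)=\begin{bmatrix}0&c&0\\-1&0&1\\0&-1&1\end{bmatrix}.
\end{equation}

\subsection{Solvability of the linear problem}
Let $c\in C(\overline\Omega)$ be positive. For a scalar function $f$, consider
\begin{equation}\label{lin}
y_t=M(c)\Delta y+(f,0,0)^\top,\qquad y(0)=y_0 .
\end{equation}
Put $T_*=\infty$ if $c\equiv1$, and $T_*=1$ otherwise.

\begin{lemma}\label{linear}
There are $C_0>0$ and $\omega\in\mR$, with $\omega>0$ if $c\equiv1$, such that for all $T\le T_*$, $f\in\mE^\omega_{0,\mu}(J)$ and $y_0\in X_{p,\mu}$, problem \eqref{lin} has a unique solution $y^f=(S^f,U^f,\Theta^f)\in\mE^\omega_{1,\mu}(J)$, and
\begin{equation}\label{MR}
\|y^f\|_1+\|S^f\|_\infty+\|\Delta U^f\|_0\le C_0\bigl(\|f\|_0+|y_0|_{X_{p,\mu}}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The characteristic polynomial of $M(c)$ is $(z-1)(z^2+c)+z$. It is negative for $z\le0$ and positive for $z\ge1$, so its real roots lie in $(0,1)$. The three roots $z_j$ have sum $1$, so any non-real pair has positive real part as well. By compactness, $|\arg z_j|<\theta$ on $\overline\Omega$ for some $\theta<\pi/2$.

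The equation in \eqref{LS} reads $v''=Qv$ with $Q=k^2+\lambda M(c)^{-1}$. The eigenvalues $k^2+\lambda/z_j$ of $Q$ avoid $(-\infty,0]$. So $Q$ has a square root with spectrum in the open right half-plane, and $v(s)=e^{-s\sqrt Q}h$ is the only solution of \eqref{LS}. By (R1) and (R2), with $A=M(c)\Delta_D$, the operator $A+\omega$ has maximal regularity for every $\omega<-s(A)$.

If $c\equiv1$, a constant change of basis makes $A$ triangular with diagonal entries $z_j\Delta_D$. Then $s(A)\le-\nu\min_j\operatorname{Re}z_j<0$, and we choose $0<\omega<-s(A)$. Otherwise we fix any $\omega<-s(A)$. In both cases $e^{-\omega t}$ is bounded on $(0,T_*)$.

Now extend $f$ by zero to $\mR_+$, solve for $e^{\omega t}y$ by (R3), and use \eqref{trace} and \eqref{sob} on $\mR_+$. Restriction to $J$ gives a solution satisfying \eqref{MR}, with $C_0$ independent of $T$. It is unique because $A$ generates a semigroup.
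\end{proof}

\subsection{The nonlinear equation and completion of the proof}
We freeze $b$ at a continuous function $\zeta:\overline\Omega\to\psi(I)$, which will be either zero or the initial value of $S$. Take $T_*$, $\omega$, $C_0$ and $y^f$ as above, with $c=b(\zeta)$. The number
\[
\delta:=\|S^0-\zeta\|_\infty+\|\Delta U^0\|_0
\]
is computed from the solution of \eqref{lin} with $f=0$, and depends on $y_0$ and $T$.

\begin{lemma}\label{fix}
There are $r_0>0$ and a compact interval $K\subset\psi(I)$, independent of $y_0\in X_{p,\mu}$ and $T\le T_*$, with the following property. If $\delta\le r_0$, then \eqref{ysys} has a solution $y\in\mE^\omega_{1,\mu}(J)$ such that $S$ takes values in $K$ and
\begin{equation}\label{bound}
\|y\|_1\le C_0\bigl(\delta+|y_0|_{X_{p,\mu}}\bigr).
\end{equation}
Every solution of \eqref{ysys} in a space $\mE_{1,\mu}(0,\tau)$ agrees with $y$ near $t=0$.
\end{lemma}

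\begin{proof}
Choose $\varepsilon>0$ and a compact interval $K\subset\psi(I)$ containing $0$ and the $\varepsilon$-neighbourhood of $\zeta(\overline\Omega)$. Let $L$ be a Lipschitz constant of $b$ on $K$, put $C_1=1+C_0$, and choose $r_0>0$ with $C_1r_0\le\varepsilon$ and $LC_1^2r_0\le\frac12$.

The function $y^f$ solves \eqref{ysys} exactly when
\[
f=\cT f:=\bigl(b(S^f)-b(\zeta)\bigr)\Delta U^f .
\]
Let $\delta\le r\le r_0$, and let $f,g$ lie in the closed ball $B_r$ of radius $r$ about $0$ in $\mE^\omega_{0,\mu}(J)$. Estimate \eqref{MR}, applied to $y^f-y^g$, gives
\[
\|S^f-S^g\|_\infty+\|\Delta U^f-\Delta U^g\|_0\le C_0\|f-g\|_0 .
\]
In particular, $\|S^f-\zeta\|_\infty+\|\Delta U^f\|_0\le\delta+C_0r\le C_1r$. So $S^f$ takes values in $K$, and
\begin{align*}
\|\cT f\|_0&\le L\|S^f-\zeta\|_\infty\|\Delta U^f\|_0\le LC_1^2r^2\le r,\\
\|\cT f-\cT g\|_0&\le L\|S^f-S^g\|_\infty\|\Delta U^f\|_0+L\|S^g-\zeta\|_\infty\|\Delta U^f-\Delta U^g\|_0\\
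&\le LC_1C_0r\|f-g\|_0\le\tfrac12\|f-g\|_0 .
\end{align*}
Hence $\cT$ has exactly one fixed point $f$ in $B_r$. Taking $r=\delta$ and $y=y^f$, we obtain \eqref{bound} from \eqref{MR}.

Any other solution $\bar y$ solves \eqref{lin} with right-hand side $\bar f=(b(\bar S)-b(\zeta))\Delta\bar U$. On a sufficiently short interval, $\|\bar f\|_0\le r_0$. Shortening the interval increases neither $\delta$ nor $\|f\|_0$. On that interval, therefore, $f$ and $\bar f$ are both fixed points of $\cT$ in $B_{r_0}$. Thus $f=\bar f$ and $y=\bar y$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z_0=\Delta W_0$. The set $Z_0(\overline\Omega)$ is a compact interval containing $0$, so the hypothesis of (2) means that $Z_0(\overline\Omega)\subset I$.

\emph{Large data.} Suppose that $Z_0(\overline\Omega)\subset I$, and take $\zeta=\psi(Z_0)$. The function $S^0$ is continuous with $S^0(0)=\zeta$, and $\|\Delta U^0\|_0^p$ is an integral over $(0,T)$. Hence $\delta\to0$ as $T\to0$. For small $T$, Lemma \ref{fix} and Section \ref{change} give a solution of \eqref{xsys} whose first component takes values in $I$. By continuity, the first component of any solution with these data stays in a compact subset of $I$ for a short time. So Lemma \ref{fix} also shows that any two such solutions agree near $t=0$.

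\emph{Small data.} Take $\zeta=0$. Then $c\equiv1$, so $\omega>0$ and we may take $T=\infty$. Let $|x_0|_{X_{p,\mu}}\le\rho$ with $\rho$ small. By \eqref{sob}, $Z_0$ takes values in a fixed compact subinterval of $I$, so $|y_0|_{X_{p,\mu}}\le C|x_0|_{X_{p,\mu}}$ by Lemma \ref{comp}. By \eqref{MR}, after decreasing $\rho$, we have $\delta\le C_0|y_0|_{X_{p,\mu}}\le r_0$. Lemma \ref{fix}, followed by Lemma \ref{comp} for $\psi^{-1}$ on $K$, gives a solution $x$ of \eqref{xsys} on $\mR_+$ whose first component takes values in $I$, with
\begin{equation}\label{global}
|e^{\omega t}x|_{\mE_{1,\mu}(\mR_+)}\le C\|y\|_1\le C|x_0|_{X_{p,\mu}} .
\end{equation}

\emph{Uniqueness.} Let $x$ be one of the solutions just constructed, restricted to an interval $J$, and let $\bar x$ be any solution on $J$ with the same data. Let $t_0$ be the supremum of the times up to which they agree, and suppose that $t_0<T$. By continuity, $x(t_0)=\bar x(t_0)\in X_{p,\mu}$, and the first component of this value has range in $I$. The translates $x(t_0+\cdot)$ and $\bar x(t_0+\cdot)$ belong to $\mE_{1,\mu}(0,T-t_0)$, because $t^{1-\mu}\le(t_0+t)^{1-\mu}$. By the first step they agree near $0$, contrary to the definition of $t_0$. Together with \eqref{trace}, this proves (1) and (2).

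\emph{Decay.} Put $u(t)=e^{\omega t}x(t)$, with $x$ as in \eqref{global}. Assertion (3) follows from \eqref{trace} and \eqref{global}. Applying \eqref{trace} with $\mu=1$ to $u(\sigma+\cdot)$, we get
\[
\sup_{t\ge\sigma}|u(t)|_{X_p}\le C|u(\sigma+\cdot)|_{\mE_{1,1}(\mR_+)}
\le C\sigma^{\mu-1}|u|_{\mE_{1,\mu}(\mR_+)}\le C\sigma^{\mu-1}|x_0|_{X_{p,\mu}},
\]
which is (4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} Ph.~Cl\'ement and S.~Li, \emph{Abstract parabolic quasilinear equations and application to a groundwater flow problem}, Adv. Math. Sci. Appl. \textbf{3} (1993/94), 17--32.

\bibitem{DHP} R.~Denk, M.~Hieber and J.~Pr\"uss, \emph{$\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type}, Mem. Amer. Math. Soc. \textbf{166} (2003), no.~788.

\bibitem{Do} G.~Dore, \emph{$L^p$ regularity for abstract differential equations}, in Functional Analysis and Related Topics, 1991, Lecture Notes in Math. \textbf{1540}, Springer, 1993, 25--38.

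\bibitem{FN} S.~Fackler and T.~Nau, \emph{Local strong solutions for the non-linear thermoelastic plate equation on rectangular domains in $L^p$-spaces}, arXiv:1312.6284.

\bibitem{KPW} M.~K\"ohne, J.~Pr\"uss and M.~Wilke, \emph{On quasilinear parabolic evolution equations in weighted $L_p$-spaces}, J. Evol. Equ. \textbf{10} (2010), 443--463.

\bibitem{LMS} I.~Lasiecka, S.~Maad and A.~Sasane, \emph{Existence and exponential decay of solutions to a quasilinear thermoelastic plate system}, NoDEA Nonlinear Differential Equations Appl. \textbf{15} (2008), 689--715.

\bibitem{LPWan} I.~Lasiecka, M.~Pokojovy and X.~Wan, \emph{Global existence and exponential stability for a nonlinear thermoelastic Kirchhoff--Love plate}, Nonlinear Anal. Real World Appl. \textbf{38} (2017), 184--221.

\bibitem{LW} I.~Lasiecka and M.~Wilke, \emph{Maximal regularity and global existence of solutions to a quasilinear thermoelastic plate system}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 5189--5202. Our references are to the version arXiv:1211.3271.

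\bibitem{LPW} J.~LeCrone, J.~Pr\"uss and M.~Wilke, \emph{On quasilinear parabolic evolution equations in weighted $L_p$-spaces II}, J. Evol. Equ. \textbf{14} (2014), 509--533.

\bibitem{LR} Z.~Liu and M.~Renardy, \emph{A note on the equations of a thermoelastic plate}, Appl. Math. Lett. \textbf{8} (1995), 1--6.

\bibitem{MSW} B.-V.~Matioc, L.~S.~Schmitz and Ch.~Walker, \emph{On the principle of linearized stability for quasilinear evolution equations in time-weighted spaces}, arXiv:2412.13940.

\bibitem{Mo} J.~Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations I}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 265--315.

\bibitem{Ni} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{PS} J.~Pr\"uss and G.~Simonett, \emph{Maximal regularity for evolution equations in weighted $L_p$-spaces}, Arch. Math. \textbf{82} (2004), 415--431.

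\bibitem{PSbook} J.~Pr\"uss and G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Monographs in Mathematics \textbf{105}, Birkh\"auser, 2016.

\bibitem{PSW} J.~Pr\"uss, G.~Simonett and M.~Wilke, \emph{Critical spaces for quasilinear parabolic evolution equations and applications}, J. Differential Equations \textbf{264} (2018), 2028--2074.

\bibitem{RU} R.~Racke and Y.~Ueda, \emph{Nonlinear thermoelastic plate equations -- global existence and decay rates for the Cauchy problem}, J. Differential Equations \textbf{263} (2017), 8138--8177.

\bibitem{Wi} M.~Wilke, \emph{Linear and quasilinear evolution equations in the context of weighted $L_p$-spaces}, arXiv:2309.06024.

\end{thebibliography}

\end{document}
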